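\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf RESONANT SCATTERING OF ULTRAHIGH-ENERGY NEUTRINOS\\
IN THE 3 -- 3 -- 1 MODELS AND BEYOND:\\
AN OPTIMAL BOUND FROM $e^+e^-$ ANNIHILATION}\\
\vspace{1.5cm}
{\bf Abstract}
\end{center}
We prove a tree-level inequality that bounds the total number of
resonant neutrino-electron events in a neutrino telescope by an
$e^+e^-$ annihilation cross section. It holds for any number of
resonances, with any spins and decay modes, and cannot be evaded by
cancellations. It uses no low-energy expansion, and its constant is the
best possible for every mass threshold $M$. For an $E^{-2}$ flux, LEP
data limit the yield of all weak doublets heavier than $M$ to
$0.34\,[1+(207\ {\rm GeV}/M)^2]^2$ times that of the Glashow resonance.
For the 3 -- 3 -- 1 bilepton this ratio is below $2\times10^{-5}$ in the
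minimal model, and it vanishes for active neutrinos in the model with
right-handed neutrinos. We also give an angular asymmetry to which all
resonances contribute with the same sign.

\vspace{1cm}
PACS number(s): 13.15.+g, 11.55.Fv, 14.70.Pw, 95.55.Vj.

\vspace{1cm}
\newpage

Resonant scattering of cosmic neutrinos on electrons has come within
experimental reach: IceCube has recorded a shower consistent with
Glashow's reaction $\bar\nu_e e^-\to W^-$ at 6.3 PeV~\cite{sg}. A
heavier charged boson would give a second peak in the ultrahigh-energy
(UHE) range. Long~\cite{long} proposed such a peak for the bilepton
$Y^-$ of the $SU(3)_C\otimes SU(3)_L\otimes U(1)_N$ (3 -- 3 -- 1)
models~\cite{min,rh} and computed its cross section. In this Note we
treat the bilepton as one case of a general problem: given the
laboratory data, how many events can all neutrino-electron resonances
together produce?

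So far this has been studied one model at a time, for
sleptons~\cite{rpv}, scalar triplets~\cite{bkm}, the scalars of the Zee
model~\cite{zee} and, most recently, a charged Higgs boson~\cite{dai};
see also~\cite{hjlr}. The usual contact-interaction limits on such
particles are not general. Scalar and vector exchanges can cancel in the
four-lepton coupling~\cite{ghow,ds}, and a neutral boson $Z'$ can
contribute with either sign. The 3 -- 3 -- 1 models contain all three
kinds of particle.

Analyticity offers a way round this difficulty. Goldberg and
Weiler~\cite{gw} related a large UHE neutrino-nucleon cross section to
the forward amplitude at low energy. Davidson and Sanz~\cite{ds}
estimated LEP limits on the dimension-eight operators that survive a
cancellation. Fuks, Liu, Zhang and Zhou~\cite{flzz} showed that the
positivity~\cite{adams} of such operators gives cancellation-free
exclusions within the effective theory, that is, for states well above
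the collider energy. We shall also use the positivity of absorptive
parts at $t>0$~\cite{martin}, and Yndur\'ain's idea of bounding cross
sections by the $D$ wave of the crossed channel~\cite{ynd}. The results
that are new, to our knowledge, are the optimal finite-energy inequality
(\ref{main}), the limits on telescope rates that follow from it, and the
inequality (\ref{asym}).

We neglect lepton masses in the amplitudes. A boson $B^-$ can be formed
by an active neutrino of flavour $l=e,\mu,\tau$ in the processes
\begin{align}
\nu_l\,e^-_L\to B^-,\qquad \bar\nu_l\,e^-_R\to B^-
&\qquad\mbox{(equal helicities)},\label{p1}\\
\bar\nu_l\,e^-_L\to B^-,\qquad \nu_l\,e^-_R\to B^-
&\qquad\mbox{(opposite helicities)}.\label{p2}
\end{align}
Its spin is $J\ge0$ in (\ref{p1}) and $J\ge1$ in (\ref{p2}). The
bilepton couplings in the minimal model~\cite{min} and in the model with
right-handed neutrinos~\cite{rh} are
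\begin{equation}
{\cal L}_{\rm min}=-\frac{g}{\sqrt2}\,V_{l'l}\,
\overline{(l'^c)_L}\,\gamma^\mu\nu_{lL}\,Y^+_\mu+{\rm h.c.},\qquad
{\cal L}_{\rm RH}=-\frac{g}{\sqrt2}\,
\overline{(\nu_l^c)_L}\,\gamma^\mu l_L\,Y^+_\mu+{\rm h.c.},
\label{lag}
\end{equation}
where $V$ is unitary. We return to them after the general argument.

Fix the flavour $l$ and the electron chirality $h$. Let $x$ and $y$ be
the squared energies of the channels (\ref{p1}) and (\ref{p2}), and let
$t=-x-y$. Elastic scattering in these two channels and the annihilation
$e^+e^-\to\nu_l\bar\nu_l$ are related by crossing. Four massless
fermions of given helicities admit only one spinor structure, so that,
up to a phase, the common amplitude is
\begin{equation}
T=x\,G(x,t).
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(i)] The amplitude is of tree level: at fixed $t$, the only
singularities of $G$ are the simple poles due to particle exchange.
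There may be infinitely many.
\item[(ii)] At the value of $t$ considered, $T/x^2\to0$ uniformly on a
sequence of circles $|x|\to\infty$.
\end{itemize}
Assumption (ii) is the usual condition for a twice-subtracted dispersion
relation. It holds at tree level in every renormalizable theory, and it
allows arbitrary $Z'$ bosons and dimension-six contact terms. It leaves
out isolated neutral particles of spin two or more in the annihilation
channel; gravity is neglected.

Near a resonance of mass $m_n$ and spin $J$, unitarity and angular
momentum conservation give
\begin{equation}
T\simeq\frac{r_nm_n^2\,P_J(z_n)}{m_n^2-x}\quad\mbox{in (\ref{p1})},
\qquad
T\simeq\frac{r_nm_n^2\,d^J_{11}(z_n)}{m_n^2-y}\quad\mbox{in (\ref{p2})}.
\label{poles}
\end{equation}
Here $z_n=1+2t/m_n^2$ and
\[
r_n=16\pi(2J+1)\,\Gamma_n/m_n\ge0,
\]
with $\Gamma_n$ the partial width into the initial state. A scalar with
Yukawa coupling $\lambda$ has $r=|\lambda|^2$, and the $W$ has $r=g^2$.

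In terms of Jacobi polynomials,
$d^J_{11}(z)=\frac12(1+z)P^{(0,2)}_{J-1}(z)$, and
$\frac12(1+z_n)=-x/m_n^2$ at $y=m_n^2$. The pole terms of $G$ are
therefore $r_np_n/(m_n^2-x)$ with $p_n=P_J(z_n)$, and
$-r_np_n/(m_n^2-y)$ with $p_n=P^{(0,2)}_{J-1}(z_n)$. Their signs are
opposite, which is the origin of the cancellations mentioned above.
Now integrate $G(x',t)/(x'-x)^2$ over the circles of assumption (ii).
The integrals tend to zero, and the residue theorem gives
\begin{equation}
\frac{\partial G}{\partial x}=
\sum_{(1)}\frac{r_np_n}{(m_n^2-x)^2}+
\sum_{(2)}\frac{r_np_n}{(m_n^2-y)^2},
\label{disp}
\end{equation}
where the sums run over the resonances in (\ref{p1}) and (\ref{p2}).
Both polynomials equal 1 at $z=1$ and have all their zeros in $(-1,1)$.
Hence
\begin{equation}
p_n\ge1\qquad\mbox{for }t\ge0,
\label{pos}
\end{equation}
and no cancellation is possible in (\ref{disp}).

Next we count the events. By (\ref{poles}) and the optical theorem, the
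cross section for forming a resonance on an unpolarized electron at rest
is
\[
\sigma_n=\frac{\pi}{2}\,r_n\,\delta(2m_eE-m_n^2).
\]
Let $F(E)$ be the differential flux of the relevant neutrino species at
the detector, integrated over time and directions and multiplied by the
number of target electrons. The number of resonances formed is
\begin{equation}
N_n=\int dE\,F\sigma_n=\pi m_e\,\frac{r_n}{m_n^4}\,E_n^2F(E_n),
\qquad E_n=\frac{m_n^2}{2m_e}.
\end{equation}
Choose a threshold $M>m_W$ and define, for each $l$ and $h$,
\begin{equation}
c_{lh}=\sum_{m_n\ge M}\frac{r_n}{m_n^4},\qquad
R_{lh}=\frac{c_{lh}}{c_W},\qquad
c_W=\frac{g^2}{m_W^4}=1.02\times10^{-8}\ {\rm GeV}^{-4}.
\end{equation}
The sum includes both channels. Lighter resonances may exist, but are
not counted. The total yield $N$ of the resonances with $m_n\ge M$ and
the Glashow yield $N_W$ then satisfy
\begin{equation}
\frac{N}{N_W}\le\eta\sum_{l,h}R_{lh},\qquad
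\eta=\sup\frac{E^2F(E)}{E_W^2F_{\bar\nu_e}(E_W)},
\label{count}
\end{equation}
where the supremum is over the species and over $E\ge M^2/2m_e$. If all
species share a spectrum $F\propto E^{-\gamma}$ with $\gamma\ge2$, then
$\eta=(m_W/M)^{2\gamma-4}$. For $\gamma=2$, (\ref{count}) is an equality.

Consider now annihilation at squared energy $t=S$. We have $x=-Sw$ and
$y=-S(1-w)$, with $w=(1+\cos\theta)/2$ for $h=L$ and
$w=(1-\cos\theta)/2$ for $h=R$, where $\theta$ is the angle between the
electron and the neutrino. The amplitude contributes
\begin{equation}
\sigma_{lh}=\frac{S}{64\pi}\int_{w_1}^{w_2}dw\,w^2|G|^2
\label{ann}
\end{equation}
to the unpolarized cross section in the window $w_1\le w\le w_2$. Our
main result is the following. {\it Under assumptions (i) and (ii), for
all $S$ and $M$ and every window with $w_1+w_2\ge1$,}
\begin{equation}
c_{lh}^2\le\frac{64\pi\,\sigma_{lh}}{S^3\,v(\rho)},\qquad
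v(\rho)=\min_C\int_{w_1}^{w_2}dw\,w^2
\left(\frac{w}{1+\rho w}-C\right)^2,\qquad \rho=\frac{S}{M^2},
\label{main}
\end{equation}
{\it and $v(\rho)$ cannot be replaced by any larger number.}

For the proof, put $n_0=\int w^2dw$ and introduce the covariance
\begin{equation}
\langle f,k\rangle=\frac1{2n_0}\iint dw\,dw'\,w^2w'^2\,
[f(w)-f(w')]\,[k(w)-k(w')],
\label{cov}
\end{equation}
with all integrals taken over the window. Then
$\langle f,f\rangle=\min_C\int w^2(f-C)^2dw$. In particular
$v=\langle u,u\rangle$ for $u(w)=w/(1+\rho w)$. By (\ref{disp}), $G$ is
real up to a constant, and (\ref{ann}) gives
$\sigma_{lh}\ge S\langle G,G\rangle/64\pi$.

We first remove the dependence on spins and masses. Write
$c_{lh}=c=c_1+c_2$, according to the channels (\ref{p1}) and (\ref{p2}).
In (\ref{disp}), drop the terms with $m_n<M$, and use (\ref{pos}) and
$S/m_n^2\le\rho$ in the others. This gives
\begin{equation}
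-\frac1S\frac{dG}{dw}\ge\frac{c_1}{(1+\rho w)^2}
+\frac{c_2}{[1+\rho(1-w)]^2}
=\frac{d}{dw}\,\bigl[c\,u(w)-c_2\,b(w)\bigr]\ge0,
\label{slope}
\end{equation}
where $b(w)=u(w)+u(1-w)$. Thus every difference $|G(w)-G(w')|$ is at
least as large as the corresponding difference of $S(cu-c_2b)$. By
(\ref{cov}),
\begin{equation}
\langle G,G\rangle\ge S^2\left[c^2\langle u,u\rangle
-2cc_2\langle u,b\rangle+c_2^2\langle b,b\rangle\right].
\label{quad}
\end{equation}

It remains to show that $\langle u,b\rangle\le0$. With $q=w(1-w)$,
\[
b=\frac{1+2\rho q}{1+\rho+\rho^2q},\qquad
\frac{db}{dq}=\frac{\rho(2+\rho)}{(1+\rho+\rho^2q)^2}>0 .
\]
Since $b$ depends only on $q$, we have
$\langle u,b\rangle=\langle\bar u,b\rangle$. Here $\bar u(q)$ is the
mean of $u$, with weight $w^2$, over the one or two points of the window
that have the given $q$. When both $w$ and $1-w$ lie in the window,
\[
\bar u=\frac{1-3q+\rho q(1-2q)}{(1-2q)(1+\rho+\rho^2q)},\qquad
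\frac{d\bar u}{dq}=
-\frac{1+4\rho q(1-q)+2\rho^2q^2}{(1-2q)^2(1+\rho+\rho^2q)^2}<0 .
\]
For the remaining, smaller, values of $q$ the window contains only the
larger point $w_+=\frac12+(\frac14-q)^{1/2}$, because $w_1+w_2\ge1$.
There $\bar u=u(w_+)$, which decreases with $q$ and is not smaller than
the two-point mean. So $\bar u$ decreases over the whole range of $q$,
while $b$ increases. The integrand of (\ref{cov}) for
$\langle\bar u,b\rangle$ is then nowhere positive. Equation (\ref{quad})
gives $\langle G,G\rangle\ge S^2c^2v$, which is (\ref{main}).

To see that the constant is optimal, take one scalar of mass $M$ in any
amplitude other than $(l,h)=(e,L)$, which always contains the $W$. Then
\[
G=\frac{r}{M^2+Sw}+C_0=\frac{r}{M^2}+C_0-Sc\,u(w).
\]
The constant $C_0$ comes from neutral vector exchange, and a $Z'$ can
give it any real value. For the value that minimizes (\ref{ann}),
(\ref{main}) is an equality. This completes the proof. The same example
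saturates (\ref{count}) for every $\gamma\ge2$. At a given annihilation
cross section, therefore, no collection of resonances can yield more
events than one scalar at threshold with a suitably tuned $Z'$.

We come to the numerical consequences, and begin with the bilepton. In
the minimal model, (\ref{lag}) gives $r=g^2|V_{el}|^2$ in the channel
$\nu_le_R^-$. For a common power-law flux the mixing matrix drops out:
\begin{equation}
N_Y/N_W=(m_W/m_Y)^{2\gamma}.
\end{equation}
For $\gamma=2$ this is $1.6\times10^{-3}$ at the mass of 400 GeV used
in~\cite{long}. It is $1.5\times10^{-5}$ at 1.3 TeV, the LHC limit on
the nearly degenerate doubly charged partner~\cite{lhc}.

In ${\cal L}_{\rm RH}$, the electron annihilates only with a neutrino of
positive helicity. This state is sterile and is not emitted in weak
decays. The cross section of~\cite{long} is an average over both
neutrino helicities; for an active beam it is zero. A signal in this
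model requires $W$--$Y$ mixing or conversion into sterile states, as in
the pseudo-Dirac scenario discussed in~\cite{zee}. The second reaction
of~\cite{long}, $\nu\nu\to X^0\to\nu\nu$, also needs one sterile
particle in the initial state.

For the general case, consider first $h=R$. This covers the minimal
bilepton, charged Higgs bosons, left-handed sleptons and the doublet of
the Zee model. If electroweak breaking in their masses and couplings is
neglected, all resonances with $h=R$ are weak doublets. The amplitude
with $l_L^-$ in place of $\nu_l$ then has the same $m_n$ and $r_n$, and
(\ref{main}) applies to $e^+e^-\to l^+l^-$. The other helicity
amplitudes only add to the measured cross section. For $l=e$ our
amplitude occurs twice, since the incoming electron may have either
chirality.

We use the backward region, with $\cos\theta>-0.9$ for electrons, at
$\sqrt S=206.7$ GeV. Table 3.2 of the LEP combination~\cite{lep} gives
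the following values, with the standard model (SM) predictions in
brackets:
\[
\begin{array}{lll}
\mu^+\mu^-: & \sigma=2.595\pm0.088\ (2.623)\ {\rm pb}, &
A_{FB}=0.542\pm0.027\ (0.552),\\
\tau^+\tau^-: & \sigma=2.53\pm0.11\ (2.62)\ {\rm pb}, &
A_{FB}=0.564\pm0.037\ (0.551).
\end{array}
\]
The backward cross sections $\sigma(1-A_{FB})/2$ are thus $1.01\pm0.07$
and $0.94\pm0.09$ times their SM values. We allow the Born cross
sections to exceed the SM by 20\%, which is more than 2.5 standard
deviations. The Bhabha distribution also agrees with the SM~\cite{lep},
and we adopt the same allowance for it without making a fit.

Since $u'\ge(1+\rho)^{-2}$, (\ref{cov}) shows that
$v(\rho)\ge v(0)/(1+\rho)^4$. With $\alpha=1/128$ and
$\sin^2\theta_W=0.231$, the inequality (\ref{main}) gives
\[
\begin{array}{ccccc}
l & [w_1,w_2] & v(0) & \mbox{SM Born cross section} &
\mbox{upper limit on }R_{lR}\\ \hline
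e & [0.5,\,0.95] & 3.73\times10^{-3} & 2.11\ {\rm pb} &
0.15\,(1+\rho)^2\\
\mu,\ \tau & [0.5,\,1] & 5.41\times10^{-3} & 0.63\ {\rm pb} &
0.095\,(1+\rho)^2
\end{array}
\]
Adding the three flavours, we find for all doublets together
\begin{equation}
\frac{N}{N_W}\le0.34\,\eta
\left[1+\left(\frac{207\ {\rm GeV}}{M}\right)^2\right]^2 .
\label{num}
\end{equation}
For $M=400$ GeV the right-hand side is 0.55 if $\gamma=2$, and 0.034 for
the IceCube index $\gamma=2.87$~\cite{hese}. A mass splitting within the
doublets is easy to include. If each partner has the same $r_n$ and a
squared mass at most $(1+\delta)m_n^2$, with $\delta\ge0$, the lower
bound (\ref{slope}) is divided by $(1+\delta)^2$ and (\ref{num}) is
multiplied by this factor.

For a single particle without cancellations, the model-specific limits
remain much stronger than (\ref{num}). The muon and tau entries of the
table correspond to $r\simeq7$ for one state at 200 GeV and to
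$r\simeq17$ at 300 GeV. At higher masses they are informative only for
spectra with many states or high spins.

The reaction $e^+e^-\to\nu\bar\nu$ covers both chiralities and needs no
assumption about weak isospin. For the full angular range $v(0)=1/80$.
Summing (\ref{main}) over the six pairs $(l,h)$ and using the
Cauchy--Schwarz inequality, we get
\begin{equation}
\sum_{l,h}c_{lh}\le(1+\rho)^2
\left[\frac{30720\,\pi\,\sigma(e^+e^-\to\nu\bar\nu)}{S^3}\right]^{1/2}.
\label{all}
\end{equation}
This cross section is accessible through soft-photon emission. In its
low-energy single-photon sample, L3~\cite{l3} found 566 events against
577.8 expected, of which 124.2 are due to neutrino pairs. As a rough
estimate, take $\sqrt S=190$ GeV and 1.5 times the SM Born value of 42
pb. Then (\ref{all}) gives $\sum R_{lh}\le1.8\,(1+\rho)^2$.

These limits treat the whole measured cross section as possible signal,
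so better statistics will hardly improve them. To go further one must
select the resonances and reject $\gamma$, $Z$ and $Z'$ exchange. Higher
angular moments are known to isolate dimension-eight
operators~\cite{mom}. We show that the third moment has a definite sign
at finite energy, even with unpolarized beams.

Take $l=\mu$ or $\tau$ and $z=\cos\theta$, and work to first order in
the non-standard amplitudes. Only the four helicity amplitudes present
in the SM then contribute, and we assume (i) and (ii) for each:
\[
f(z)\equiv\frac{d\sigma}{dz}=\frac1{128\pi S}\sum_{h,h'}x^2|G_{hh'}|^2,
\qquad x=-\frac S2(1\pm z),\qquad
G^{\rm SM}_{hh'}=\pm\frac{8\pi\alpha}{S}\,Q_{hh'} .
\]
The upper signs refer to equal chiralities of $e$ and $l$, and
\[
Q_{hh'}=1+\frac{g_hg_{h'}}{\sin^2\theta_W\cos^2\theta_W}\,
\frac{S}{S-m_Z^2},\qquad g_R=\sin^2\theta_W,\qquad g_L=g_R-\frac12 .
\]
All four $Q_{hh'}$ are positive for $\sqrt S\ge130$ GeV. The sign of
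$G^{\rm SM}$ is compensated by that of $(dx/dz)^3$, so that
\[
f'''(z)=-\frac{\alpha S}{64}\sum_{h,h'}Q_{hh'}\,
\frac{\partial^3(x^2G_{hh'})}{\partial x^3}.
\]
The constant part of $G$ drops out of this derivative. From (\ref{disp})
and (\ref{pos}), for each of the four amplitudes,
\[
\frac16\,\frac{\partial^3(x^2G)}{\partial x^3}=
\sum_{(1)}\frac{r_np_n\,m_n^4}{(m_n^2-x)^4}+
\sum_{(2)}\frac{r_np_n\,(m_n^2+S)^2}{(m_n^2-y)^4}
\ \ge\ \frac{1}{(1+\rho)^4}\sum_{m_n\ge M}\frac{r_n}{m_n^4}.
\]
Divide $-1\le z\le1$ into four equal bins, with cross sections
$\sigma_1,\dots,\sigma_4$ ordered from backward to forward. By the mean
value theorem for finite differences,
$\sigma_1-3\sigma_2+3\sigma_3-\sigma_4=-f'''(z_0)/16$ for some $z_0$.
Keeping only the $l_Le_R$ term, we obtain
\begin{equation}
\Delta\equiv\sigma_1-3\sigma_2+3\sigma_3-\sigma_4\ \ge\
\frac{3\alpha S\,Q_{LR}}{512\,(1+\rho)^4}\;c_{lR}.
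\label{asym}
\end{equation}
At $\sqrt S=240$ GeV this reads
$\Delta/\sigma\ge3.0\,R_{lR}/(1+\rho)^4$. In the SM a fraction $13/32$
of the events falls in the two central bins, so the statistical error on
$\Delta/\sigma$ from $n$ events is $(17/4n)^{1/2}$. A null result with
10 ab$^{-1}$, or $n\simeq2\times10^7$, would give
$R_{lR}<3\times10^{-4}(1+\rho)^4$ at two standard deviations. This
projection is statistical only, and the contribution of SM radiative
corrections to $\Delta$ would have to be subtracted.

To summarize, the number of resonant neutrino-electron events is
controlled by the sum $\sum r_n/m_n^4$. The same sum forces a slope in
the angular dependence of $e^+e^-$ annihilation, which no other exchange
allowed by (i) and (ii) can remove. This gives the optimal inequality
(\ref{main}) for all masses and spins. The bilepton of the minimal
3 -- 3 -- 1 model lies far below the general limit: for $\gamma\ge2$, a
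telescope would collect at least $6\times10^4$ Glashow events for each
$Y^-$.

Larger telescopes and Higgs factories are both being planned, and the
inequalities above tie their results together. A second peak in the UHE
spectrum, if formed on electrons, implies a minimum annihilation cross
section. If it is due to a doublet coupled to $\nu_\mu$ or $\nu_\tau$,
it also implies an asymmetry $\Delta$ of known sign and minimum size.
The extension to resonances formed on quarks, where Drell--Yan data
would take the place of the LEP data, and the inclusion of loop
corrections are left for future work.

\end{document}
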